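\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\nca}{\operatorname{nca}}
\newcommand{\dec}{\operatorname{dec}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\ceil}[1]{\lceil #1\rceil}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title{Distance labeling schemes for trees, optimal up to $o(\log n)$ bits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We study how many bits must be attached to each node of an $n$-node tree if the distance between two nodes is to be computable from their two labels. By a lower bound of Alstrup et al.\ (ICALP 2016) and an upper bound of Freedman et al.\ (PODC 2017), the answer is $\frac14\log^2 n+o(\log^2 n)$.\footnote{Logarithms are binary unless written $\ln$.}

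We determine the answer up to an additive $o(\log n)$. It is
\[
\tfrac14\log^2 n-\tfrac14\log n\log\log n+\tfrac14\log\bigl(\tfrac{\pi e}{2}\bigr)\log n\;\pm\;(\log n)^{3/4+o(1)} .
\]
Both the upper and the lower bound are new, and the lower bound holds already for binary trees.
\end{abstract}

\section{Introduction}

In a \emph{distance labeling scheme}, every node of a graph receives a bit string, its \emph{label}, and a decoder that sees two labels, but not the graph, must report the distance between their owners. The \emph{size} of the scheme is the length of its longest label. This paper is about the smallest possible size for unweighted trees with $n$ nodes.

\paragraph{Exact distances.}
Peleg~\cite{Peleg} gave a scheme of size $O(\log^2n)$, and Gavoille, Peleg, P\'erennes and Raz~\cite{GPPR} proved a lower bound with leading term $\frac18\log^2n$. Alstrup, G{\o}rtz, Halvorsen and Porat~\cite{AGHP} placed the leading constant between $\frac14$ and $\frac12$. Freedman, Gawrychowski, Nicholson and Weimann~\cite{FGNW} then reached $\frac14\log^2n+o(\log^2n)$. We find the next two terms, with their exact coefficients.

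\begin{theorem}\label{thm:main}
The smallest size of a distance labeling scheme for trees with at most $n$ nodes is
\[
\frac14\log n\cdot\log\frac{\pi e\,n}{2\log n}\;\pm\;(\log n)^{3/4}(\log\log n)^{O(1)} .
\]
The same holds for trees of maximum degree three.
\end{theorem}

Thus the optimal number of distinct labels is known up to a factor $n^{o(1)}$. The coefficient of $\log n$ is $\frac14\log(\pi e/2)=0.5235\ldots$\,. The theorem concerns label size only. Our scheme is deterministic and never errs, but its decoder uses a table obtained by the probabilistic method, and we claim no bound on its running time.

The lower bound of~\cite{AGHP} is stated there, and quoted in~\cite{FGNW}, as $\frac14\log^2n-O(\log n)$. By Theorem~\ref{thm:main} it cannot hold in this form. The argument in~\cite{AGHP} gives $\frac14(h^2+h)$ bits with $h=\log n-\log\log n-O(1)$, which is the bound listed in Table~\ref{tab:results}. Its leading term is not affected.

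\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
\bf Reference & \bf Lower bound & \bf Upper bound\\ \hline
Peleg~\cite{Peleg}, Gavoille et al.~\cite{GPPR} & $(\frac18-o(1))\log^2n$ & $O(\log^2n)$\\ \hline
Alstrup et al.~\cite{AGHP} & $\frac14\log^2n-\frac12\log n\log\log n-O(\log n)$ & $\frac12\log^2n+O(\log n)$\\ \hline
Freedman et al.~\cite{FGNW} & & $\frac14\log^2n+o(\log^2n)$\\ \hline
This paper & \multicolumn{2}{c|}{$\frac14\log^2n-\frac14\log n\log\log n+\frac14\log(\frac{\pi e}2)\log n\pm o(\log n)$}\\ \hline
\end{tabular}
\caption{Label sizes for exact distances in trees.}
\label{tab:results}
\end{table}

\paragraph{Rooted trees.}
We first treat rooted trees in which the depths of the two queried nodes are known for free. Informally, both bounds say that the number $f(m)$ of labels needed for size $m$ obeys
\[
f(m)^2\sim\frac12\int_0^m f(a)f(m-a)\,da .
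\]
A pair of labels has to account for a path followed by two subtrees, and the factor $\frac12$ reflects what the depths reveal about the length of the path. The integrand is nearly Gaussian around $a=m/2$, which is where $\pi$ comes from.

For the upper bound we divide the description of a branching node between the two subtrees below it, an idea due to Freedman et al.~\cite{FGNW}. The difficulty is that we may waste only $o(1)$ bits per level. We can therefore afford neither a label for nearest common ancestors, nor a record of how the bits were divided, nor rounding to whole bits. The lower bound counts pairs of labels by their decoded value, as in~\cite{GPPR,AGHP}. We replace the fixed families of trees used there by a weight function on trees of all shapes and sizes.

\paragraph{General trees.}
Storing a depth costs $\log n$ bits, but the freedom to choose the root and to shift the depths wins back $\frac34\log n$ of them. Trees made of four equal parts show that no more can be won.

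\subsection{Related work}

\paragraph{Universal trees.}
A tree that contains all $n$-node trees yields a distance labeling scheme. The logarithm of the size of the smallest such tree is $\frac12\log^2n-\log n\log\log n+O(\log n)$~\cite{GL,CGC}. Freedman et al.~\cite{FGNW} derive from this a lower bound for level ancestor labels.

\paragraph{Approximate and small distances.}
Stretch $1+\varepsilon$ is achieved with $\Theta(\log n)$ bits for constant $\varepsilon$~\cite{AGHP}. The dependence on $\varepsilon$, and labels for distances below a threshold, are studied in~\cite{FGNW,ABR}.

\subsection{Lower order terms for other queries}
For several other queries on trees, the optimal size is already known up to an additive $o(\log n)$. It is $\log n+O(1)$ for adjacency~\cite{ADK} and $\log n+\Theta(\log\log n)$ for ancestry~\cite{ABR,FK}. For designer-port routing it is $\log n+\Theta((\log\log n)^2)$, by~\cite{GJL} and a recent preprint of Li~\cite{Li}. Theorem~\ref{thm:main} adds distance to this list.

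\section{Preliminaries}

\paragraph{Labeling schemes.}
We consider trees with at most $n$ nodes, for sufficiently large $n$, and put
\[
L=\log n,\qquad \lambda=(\log L)^2,\qquad \Lambda=\ceil{L^2}.
\]
The notation $\Ot(\cdot)$ hides factors $(\log L)^{O(1)}$. The decoder is allowed to know $n$. This makes no difference: after increasing $n$ by a factor of at most $1+1/L$, which changes our bounds by $O(1)$, we can write it in every label with $O(\log L)$ bits. A constant number of strings of length $L^{O(1)}$ can be concatenated unambiguously with $O(\log L)$ extra bits, and we do so without comment. The only labeling scheme we use as a black box is Peleg's~\cite{Peleg}: trees with at most $m$ nodes have distance labels of $O(\log^2m)$ bits.

\paragraph{Trees.}
A \emph{$0/1$-tree} is a rooted tree in which every internal node has two children and every edge has length $0$ or $1$. A \emph{depth function} on it is a map $D$ from the nodes to $\ZZ$ that equals the distance from the root plus a constant. If $\nca(u,v)$ is the nearest common ancestor (NCA) of $u$ and $v$, then
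\begin{equation}\label{eq:dist}
\dist(u,v)=D(u)+D(v)-2D(\nca(u,v)).
\end{equation}
If $r$ is an ancestor of $w$, then $D(w)-D(r)$ is at most the number of leaves below $r$ minus the number of leaves below $w$.

\paragraph{The target function.}
Let $G(0)=0$ and
\[
G(j)=\tfrac14j^2-\tfrac14j\log j+\tfrac14j\log\tfrac{\pi e}{4},\qquad f(m)=2^{G(\log m)} .
\]
Theorem~\ref{thm:main} says that the optimal size is $G(L)+L/4\pm\Ot(L^{3/4})$. We have $G'(j)=\frac14\log\frac{\pi4^j}{4j}>0$. Hence $G$ is increasing, and for large $j$,
\begin{equation}\label{eq:slope}
G(j+c)-G(j)=c\,\bigl(j/2+O(\log j)\bigr)\qquad\text{whenever }|c|\le6 .
\end{equation}
When a size $m$ with $j=\log m$ is under discussion, $a\gtrsim b$ means $a\ge(1-\Ot(j^{-1/4}))\,b$, and $a\approx b$ means that $a\gtrsim b$ and $b\gtrsim a$. We use this only for $j\ge L^{1/3}/2$, so the error is $o(1)$. Finally, let
\[
\varphi_j^{\pm}(s)=\exp(\pm s-s^2/j).
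\]

\begin{lemma}\label{lem:est}
Let $L^{1/3}/2\le j\le2L$ and $m=2^j$, and define $\Gamma>0$ by $\Gamma^2=\frac{m}{2j}\sqrt{\pi j/2}$.
\begin{enumerate}
\item[(a)] If $0\le X\le2\lambda$, $|s|\le\sqrt{\lambda j}$ and $m_\pm=m(1-X/j)(\frac12\pm s/j)$, then
\[
f(m_\pm)/f(m)\approx e^{-X/2}\varphi^\pm_j(s)/\Gamma .
\]
\item[(b)] The union of the rectangles $[0,\varphi_j^+(s)]\times[0,\varphi_j^-(s)]$ over $|s|\le\sqrt{\lambda j}$ has area $\approx\sqrt{\pi j/2}$. The union over $0\le s\le\sqrt{\lambda j}$ has area $\approx\frac12\sqrt{\pi j/2}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Integrating $G'$ gives $G(j)-G(j-1)=\frac14\log\frac{\pi m^2}{8j}+O(1/j)$, so $f(m)/f(m/2)\approx\Gamma$. Further,
\[
\ln(2m_\pm/m)=-X/j\pm2s/j-2s^2/j^2+\Ot(j^{-3/2}).
\]
By~\eqref{eq:slope}, $\ln(f(m_\pm)/f(m/2))$ is this quantity times $j/2+O(\log j)$, which is $-X/2\pm s-s^2/j+\Ot(j^{-1/2})$. This proves (a).

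For $|s|<j/2$ the function $\varphi^+_j$ increases and $\varphi_j^-$ decreases. The union over $s_0\le s\le s_1$ therefore has area
\[
\varphi_j^+(s_0)\varphi_j^-(s_0)+\int_{s_0}^{s_1}\varphi_j^-\,d\varphi_j^+
=e^{-2s_0^2/j}+\int_{s_0}^{s_1}\Bigl(1-\frac{2s}j\Bigr)e^{-2s^2/j}ds
=\int_{s_0}^{s_1}e^{-2s^2/j}ds+O(1).
\]
Over the whole line the last integral is $\sqrt{\pi j/2}$, and $|s|>\sqrt{\lambda j}$ contributes $o(1)$.
\end{proof}

\section{Sharing a message between two labels}

This section collects the coding tools for the upper bound. In each of the first two lemmas, two parties are offered \emph{sets} of symbols, and a message can be decoded whichever symbols they pick. Large sets are desirable, because Lemma~\ref{lem:round} will turn freedom of choice into short labels.

The first code divides the freedom unevenly, and the decoder need not know how.

\begin{lemma}\label{lem:stair}
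Let $F$ be a finite union of sets of the form $\{0,\dots,a-1\}\times\{0,\dots,b-1\}$ with $a,b\ge1$, and let $M=|F|$. For each of these pairs $(a,b)$ and each $z\in\ZZ_M$ there are sets $S_0,S_1\subseteq\ZZ_M$ of sizes $a$ and $b$ such that $z$ can be computed from $F$ and any element of $S_0\times S_1$.
\end{lemma}
\begin{proof}
Let $g(i)$ be the number of points of $F$ with first coordinate less than $i$. Then $(i,c)\mapsto g(i)+c$ is a bijection from $F$ to $\ZZ_M$. Take $S_0=\{g(i)+z:0\le i<a\}$ and $S_1=\{c-z:0\le c<b\}$. The sum of the two symbols determines $(i,c)$, and hence $z$.
\end{proof}

In the second code each party has its own idea of which messages are likely. It adapts the usual way of computing an inner product with private simultaneous messages~\cite{FKN,IK}; here the random mask is replaced by data.

\begin{lemma}\label{lem:inner}
Let $Q,Y$ be positive integers. For $\alpha,\beta\in\{0,\dots,Q\}^Y$, $0\le y<Y$ and $z\in\ZZ_{Q^2}^Y$ there are sets $S_0(\alpha,y,z)\subseteq\ZZ_{Q^2}^Y$ of size $\alpha_y$ and $S_1(\beta,y,z)\subseteq\ZZ_{Q^2}$ of size $\beta_y$ with the following property. If $\langle\alpha,\beta\rangle\le Q^2$, then $y$ and $z$ can be computed from $\alpha$, $\beta$ and any element of $S_0\times S_1$.
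\end{lemma}
\begin{proof}
Take
\[
S_0=\{z+(\alpha_0,\dots,\alpha_{y-1},c,0,\dots,0):0\le c<\alpha_y\},\qquad
S_1=\{c'-\langle z,\beta\rangle:0\le c'<\beta_y\}.
\]
From $(s_0,s_1)\in S_0\times S_1$ we compute $\langle s_0,\beta\rangle+s_1$, which is congruent modulo $Q^2$ to $\sum_{i<y}\alpha_i\beta_i+c\beta_y+c'$. This integer lies in $[\sum_{i<y}\alpha_i\beta_i,\sum_{i\le y}\alpha_i\beta_i)\subseteq[0,Q^2)$. So we learn $y$, then $c$, and then $z$ from $s_0$.
\end{proof}

The vectors $\alpha$ and $\beta$ will come from the next lemma. Its factor $2$ is the gain from knowing the depths.

\begin{lemma}\label{lem:psi}
Let $R\ge1$ and $p(y)=\frac12(1-e^{-1/R})e^{-\floor{y/2}/R}$ for $y=0,1,2,\dots$. There are functions $\Psi_t:\ZZ\to[0,1]$, $t=0,1,2,\dots$, such that $\Psi_t(H)\ge1/(L\Lambda)$ for $0\le H<\Lambda2^t$, and
\[
\Psi_t(H)\ge2(1-1/L)\sum_{y\ge0}p(y)\Psi_{t-1}(H-y2^{t-1})\qquad\text{for all }t\ge1\text{ and }H\in\ZZ.
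\]
\end{lemma}
\begin{proof}
Note that $p$ is a probability distribution under which $y$ is even with probability $\frac12$. Let $\xi_0$ be uniform on $\{0,\dots,\Lambda-1\}$. For $t\ge1$, let $\xi_t$ be uniform on $\{0,\dots,\Lambda2^t-1\}$ with probability $1/L$, and otherwise let $\xi_t=\xi_{t-1}+y2^{t-1}$ with $y$ drawn independently from $p$. Then $\Psi_t(H)=2^t\Pr(\xi_t=H)$ satisfies both lower bounds. By induction $\xi_t$ is uniform modulo $2^t$, so $\Psi_t\le1$.
\end{proof}

The last tool is the standard rounding of a fractional cover (see~\cite{Lovasz}).

\begin{lemma}\label{lem:round}
Let $\mathcal B$ be a finite family of events of positive probability. There are points $\omega_1,\omega_2,\dots$ such that every $B\in\mathcal B$ contains some $\omega_i$ with $i\le\ceil{(1+\ln|\mathcal B|)/\Pr(B)}$.
\end{lemma}
\begin{proof}
Independent random points fail for a given $B$ with probability at most $1/(e|\mathcal B|)$.
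\end{proof}

\section{Distances in rooted trees}

\subsection{Upper bound}

\begin{theorem}\label{thm:rooted}
Given a $0/1$-tree with $m_0\le n$ leaves and a depth function $D$, one can label the leaves with $G(\log m_0)+\Ot(L^{3/4})$ bits each so that $\dist(u,v)$ can be computed from $D(u)$, $D(v)$ and the labels of $u$ and $v$. The decoder depends only on $n$.
\end{theorem}

The proof occupies the rest of this subsection. We give each leaf a subset of a probability space, called its box, so that any points from the boxes of two distinct leaves suffice for decoding. At the end we apply Lemma~\ref{lem:round}.

\paragraph{Pieces.}
We decompose the tree into nested subtrees called \emph{pieces}, starting with the whole tree. Consider a piece with root $r$ and $m$ leaves, and let $j=\log m$. If $j\le L^{1/3}$, the piece is \emph{terminal}. Otherwise, call a subtree \emph{large} if it has more than $m/64$ leaves and \emph{small} if not. Walk down from $r$, entering the large child subtree as long as there is exactly one. The walk ends in an internal node $w$. The subtrees that hang off the walk are the \emph{children} of the piece. The two below $w$ get numbers $0$ and $1$, the larger first, and the others get numbers $2,3,\dots$ from the bottom up.

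Either all children are small, or exactly children $0$ and $1$ are large. Every child has at most $\frac{63}{64}m$ leaves, so a leaf lies in $O(L)$ pieces. The NCA of two leaves in different children is the node from which the child with the higher number hangs.

If there are large children, let $m_+\ge m_-$ be their numbers of leaves, and define $X,s,\delta\ge0$ by
\[
m_\pm=m\Bigl(1-\frac Xj\Bigr)\Bigl(\frac12\pm\frac sj\Bigr),\qquad \delta=\frac j2\ln\frac{m^2}{4m_+m_-}.
\]
Then $\delta\ge X+2s^2/j$ and $D(w)-D(r)\le Xm/j$. The piece is \emph{balanced} if it has large children and $\delta\le\lambda$. In that case Lemma~\ref{lem:est}(a) applies, and $m_\pm=\frac m2(1\pm\Ot(j^{-1/2}))$.

\paragraph{Regular pieces.}
Going from the top down, we declare most balanced pieces \emph{regular}. A regular piece has an \emph{age}, integer parameters $k,R,t$, and an \emph{anchor} $A$, which is a multiple of $2^t$ with $D(r)-2^t\le A\le D(r)$.

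A balanced piece that is not a large child of a regular piece is regular, with age $1$ and
\[
k=\ceil j,\qquad t=\floor{\log(m/k^{3/2})},\qquad R=\ceil{m/(k2^t)},\qquad A=2^t\floor{D(r)/2^t}.
\]
For any regular piece put $A'=2^{t-1}\floor{D(w)/2^{t-1}}$. If its age is less than $\ceil{k^{1/4}}$, then each of its large children that is balanced is regular, with the next age, parameters $k,R,t-1$ and anchor $A'$. This is a valid anchor because edges have length at most $1$. If its age equals $\ceil{k^{1/4}}$, its large children are not regular.

Since ages are at most $\ceil{k^{1/4}}$, every regular piece satisfies
\begin{equation}\label{eq:scale}
k-O(k^{1/4})\le j\le k,\qquad R=\Theta(\sqrt j),\qquad R2^t\approx m/j .
\end{equation}
In particular, each of its leaves $u$ satisfies
\begin{equation}\label{eq:range}
0\le D(u)-A'\le D(u)-A\le m+2^t<\Lambda2^{t-1}.
\end{equation}
Fix a prime $q\in[L^6,2L^6]$. The \emph{state} of a regular piece is the tuple $h=(k,R,t,(A/2^t)\bmod\Lambda)$, encoded as an element of $\ZZ_q$. By~\eqref{eq:range}, the state and the depth of any leaf of the piece determine $A$.

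\paragraph{Boxes.}
Our probability space consists of arrays with $O(L)$ rows. Each row has five independent uniform entries in $[0,1)$: a \emph{tag}, a \emph{hint} and three \emph{data fields}. The \emph{box} of a leaf $u$ is obtained by restricting individual entries, and row $i$ serves the $i$th piece that contains $u$. A restriction of probability $2^{-c}$ has \emph{cost} $c$. To restrict an entry to a subset of a finite alphabet, we cut $[0,1)$ into equal intervals, one for each symbol. The decoder can read an entry once it knows the alphabet.

Tags and hints are read in the same way in every row. The alphabet of a hint is $\ZZ_q$. For tags we use unequal intervals. A tag is either \emph{numeric}, meaning an element of $\{0,\dots,q-1\}$, with an interval of length $(1-1/L)/q$, or a string of $b\ge0$ bits, with an interval of length $2^{-b}/(L(b+1)(b+2))$. These lengths sum to $1$. We only use strings of $O(L)$ bits, so a string costs its length plus $O(\log L)$. Each string begins with a marker that tells which of the kinds described below it is.

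In the row of a non-terminal piece, two leaves will have the same tag if and only if they lie in the same child. In the row of a terminal piece all leaves will have different tags. The decoder finds the first row in which the two tags differ. This is the row of the last piece containing both leaves.

Every piece has an \emph{intercept} $\eta\in\ZZ_q$, which is $0$ unless specified below. Numeric tags occur only in rows of regular pieces. In the row of a piece, the hint of a leaf is
\begin{equation}\label{eq:hint}
\eta+\tau h\quad\text{if its tag in that row is the number $\tau$,}\qquad\quad \eta\quad\text{if its tag is a string.}
\end{equation}
As in Shamir's secret sharing~\cite{Shamir}, two leaves with different numeric tags hold two points of a line, and so they learn $h$. On the other hand, a decoder that can predict $h$ learns $\eta$ from a single leaf. This lets the parent piece use $\eta$ for data.

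A \emph{step} leads from a piece with $m$ leaves to a child with $m'$ leaves. Its cost, for a leaf of the child, is the cost of the tag and the data fields in the row of the piece, plus the cost $\log q$ of the hint in the \emph{next} row. Its \emph{budget} is $G(\log m)-G(\log m')$.

\paragraph{Encoding with strings.}
In the following three cases the data fields are unrestricted. Recall that, given $D(u)$, the depth of an ancestor of $u$ inside the piece is determined by its residue modulo $2^{\ceil j}$.

\emph{Terminal pieces.} Contract the edges of length $0$ and apply Peleg's scheme. The tag of a leaf consists of its label and an identifier within the piece. The cost is $O(L^{2/3})$.

\emph{Steps to a small child.} The tag consists of the number of the child and the depth, modulo $2^{\ceil j}$, of the node from which it hangs. If two leaves lie in different children, at least one of them small, then the child with the higher number is small, and its tag gives the depth of the NCA. The cost is at most $2j+O(\log L)$, and by~\eqref{eq:slope} the budget is at least $3j-O(\log L)$. So the step is at least $\lambda$ below its budget.

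\emph{Steps to a large child of a piece that is not regular.} By~\eqref{eq:slope}, the two budgets are $\gamma_\pm=\frac j2\log(m/m_\pm)+O(\log L)$. Both are $\Theta(j)$, and $\gamma_++\gamma_-=j+\delta\log e+O(\log L)$. Cut the $\ceil j$ bits of $D(w)\bmod2^{\ceil j}$ into two parts whose lengths are proportional to $\gamma_+$ and $\gamma_-$, up to rounding. The tag of each large child consists of its number and its part, so the two tags together give $D(w)$. The cost is at most $\gamma_\pm-\Omega(\delta)+O(\log L)$. Hence the step is $\Omega(\lambda)$ below its budget if the piece is not balanced, and at most $O(\log L)$ above it otherwise.

\paragraph{Encoding a regular step.}
It remains to treat the steps from a regular piece to its large children, which we call \emph{regular steps}. A leaf $u$ in child $0$ and a leaf $v$ in child $1$ must learn $D(w)$. They will learn its coarse part $y=(A'-A)/2^{t-1}$ and its fine part $D(w)-A'\in[0,2^{t-1})$.

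We have $0\le y/2\le Xm/(j2^t)+1$. By~\eqref{eq:scale} and $X\le\lambda$, it follows that $y<Y:=\ceil{3R\lambda}$ and $p(y)\gtrsim e^{-X}/(2R)$, with $p$ as in Lemma~\ref{lem:psi}. For a leaf $u$ of either large child define
\[
\psi_u=\Psi_t(D(u)-A),\qquad\psi'_u=\Psi_{t-1}(D(u)-A'),
\]
\[
\mu_u(i)=2(1-1/L)\,p(i)\,\Psi_{t-1}(D(u)-A-i2^{t-1})/\psi_u\qquad(0\le i<Y).
\]
By Lemma~\ref{lem:psi} and~\eqref{eq:range}, we have $\psi_u,\psi'_u\in[1/(L\Lambda),1]$ and $\sum_i\mu_u(i)\le1$. Moreover,
\begin{equation}\label{eq:mu}
\mu_u(y)\gtrsim\frac{e^{-X}}{R}\cdot\frac{\psi'_u}{\psi_u}.
\end{equation}
Let $Q=\ceil{e^\lambda}$ and $\alpha^u_i=\floor{Q\sqrt{\mu_u(i)}}$. The vector $\alpha^u$ is determined by $h$ and $D(u)$. By the Cauchy--Schwarz inequality, $\langle\alpha^u,\alpha^v\rangle\le Q^2$ for all $u,v$. By~\eqref{eq:mu} we have $Q\sqrt{\mu_u(y)}\ge L$, so $\alpha^u_y\approx Q\sqrt{\mu_u(y)}$.

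Next let $E=\exp(2\sqrt{\lambda k})$ and $a_\pm(\sigma)=\floor{E\varphi_k^\pm(\sigma)}$. Let $F$ be the set in Lemma~\ref{lem:stair} formed by the pairs $(a_+(\sigma),a_-(\sigma))$ with $0\le\sigma\le\sqrt{\lambda k}$. It depends only on $k$, and the actual value $s$ lies in this range. By~\eqref{eq:scale} and Lemma~\ref{lem:est}(b), its size $M$ and the sides for $\sigma=s$ satisfy
\begin{equation}\label{eq:M}
\tfrac12E^2\sqrt{\pi j/2}\gtrsim M,\qquad a_\pm(s)\approx E\varphi^\pm_j(s).
\end{equation}
Finally, put
\[
Z=\sqrt{\frac{2^tQ^2M}{1-1/q}},\qquad N_0=\Bigl\lceil\frac Z{q^2Q^{2Y}M}\Bigr\rceil,\qquad N_1=\Bigl\lceil\frac Z{q^2Q^2M}\Bigr\rceil .
\]
Here $Z=2^{\Omega(j)}$, whereas the denominators in $N_0$ and $N_1$ are $2^{\Ot(\sqrt j)}$. So the rounding changes $N_0$ and $N_1$ only by factors $\approx1$.

Consider the tuples
\[
0\le\tau_0<\tau_1<q,\quad \eta_0,\eta_1\in\ZZ_q,\quad z\in\ZZ_{Q^2}^Y,\quad z'\in\ZZ_M,\quad x_0\in\ZZ_{N_0},\quad x_1\in\ZZ_{N_1}.
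\]
Their number is
\[
\binom q2q^2Q^{2Y}MN_0N_1\ge\frac{(1-1/q)Z^2}{2Q^2M}=2^{t-1}.
\]
We can therefore represent $D(w)-A'$ by such a tuple, using an injection that depends only on $h$. For $b\in\{0,1\}$, child $b$ gets the intercept $\eta_b$, and each leaf $u$ in it gets the numeric tag $\tau_b$. The three data fields of $u$ are restricted, in order, to
\begin{itemize}
\item the set $S_b(\alpha^u,y,z)$ of Lemma~\ref{lem:inner};
\item the set $S_b$ of Lemma~\ref{lem:stair}, for the pair $(a_+(s),a_-(s))$ and the message $z'$;
\item the single symbol $x_b\in\ZZ_{N_b}$.
\end{itemize}

\paragraph{Decoding a regular step.}
Suppose that the first differing tags are both numeric. They are $\tau_0$ and $\tau_1$, and their order tells which leaf is in child $0$. Call this leaf $u$ and the other $v$. The two hints in this row give $h$ by~\eqref{eq:hint}. From $h$, $D(u)$ and $D(v)$ the decoder computes $A$, $\alpha^u$, $\alpha^v$, $F$ and all the alphabets. It then obtains $y,z,z',x_0,x_1$ from the data fields.

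It now knows $A'=A+y2^{t-1}$, and hence the state $h'$ that a large child has if it is regular. In the next row of $u$, either the tag is a string and the hint is $\eta_0$, or the tag is a number $\tau$ and the hint is $\eta_0+\tau h'$. In both cases the decoder finds $\eta_0$, and it finds $\eta_1$ from $v$ in the same way. It has recovered the whole tuple, hence $D(w)$, and it applies~\eqref{eq:dist}.

\paragraph{Total cost.}
For a leaf $u$ in child $0$, the restrictions charged to a regular step have probability
\[
\frac{1-1/L}q\cdot\frac1q\cdot\frac{\alpha^u_y}{Q^{2Y}}\cdot\frac{a_+(s)}M\cdot\frac1{N_0}\approx\frac{\alpha^u_y\,a_+(s)}Z .
\]
For a leaf $u$ in child $1$ we similarly get $\approx\alpha_y^u\,a_-(s)/Z$. By~\eqref{eq:mu}, \eqref{eq:M}, \eqref{eq:scale} and Lemma~\ref{lem:est}(a),
\[
\frac{\alpha^u_y\,a_\pm(s)}Z\gtrsim\frac{e^{-X/2}\varphi_j^\pm(s)}{\bigl(R2^{t-1}\sqrt{\pi j/2}\bigr)^{1/2}}\sqrt{\frac{\psi'_u}{\psi_u}}
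\approx\frac{e^{-X/2}\varphi_j^\pm(s)}{\Gamma}\sqrt{\frac{\psi'_u}{\psi_u}}
\approx\frac{f(m_\pm)}{f(m)}\sqrt{\frac{\psi'_u}{\psi_u}} .
\]
So a regular step exceeds its budget by at most $\frac12\log(\psi_u/\psi'_u)+\Ot(j^{-1/4})$.

Now add up the steps that lead to a leaf $u$. The budgets sum to at most $G(\log m_0)$. Since $j$ drops by $\Omega(1)$ in every step, $\sum j^{-1/4}=O(L^{3/4})$. In a maximal run of regular steps, the value $\psi'_u$ of one step is the value $\psi_u$ of the next. The terms $\frac12\log(\psi_u/\psi_u')$ of the run therefore sum to at most $\frac12\log(L\Lambda)=O(\log L)$.

If the step after a run leads to a small child, or starts in a piece that is not balanced, its saving of $\Omega(\lambda)$ pays for this sum. At most one run ends in the terminal piece. Any other run is followed by a step from a balanced piece that is not regular to a large child, and these are the only other steps that may exceed their budget. Such a step is preceded by $\ceil{k^{1/4}}$ regular steps, which contribute at least $1$ to $\sum j^{-1/4}$. So this happens $O(L^{3/4})$ times, at a price of $O(\log L)$ each. Including the first hint and the terminal tag, the box of $u$ has cost at most $G(\log m_0)+\Ot(L^{3/4})$.

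\paragraph{From boxes to labels.}
Let $\mathcal B$ be the family of all boxes that arise from any tree and depth function. Each of the $O(L)$ entries is unrestricted, or restricted to one of $2^{O(L)}$ possible intervals, or restricted to a subset of an alphabet of size $2^{\Ot(\sqrt L)}$. Hence $\ln|\mathcal B|\le2^{\Ot(\sqrt L)}$. Fix points $\omega_1,\omega_2,\dots$ as in Lemma~\ref{lem:round}, and label each leaf by the index of the first point in its box. This index has at most $G(\log m_0)+\Ot(L^{3/4})$ bits.

Distinct leaves have disjoint boxes, so the decoder answers $0$ on equal labels. Otherwise it looks up the two points and proceeds as described above. This proves Theorem~\ref{thm:rooted}.\qed

\subsection{Lower bound}

Throughout this subsection we fix a finite set $V$ of labels and an arbitrary decoder $\dec:V\times V\to\ZZ$.

\paragraph{Level trees.}
We define finite families $\T_H$ of unweighted rooted trees whose leaves all have depth $H$. The family $\T_0$ consists of a single node, which counts as a leaf. For $H\ge1$, the family $\T_H$ has one member $\langle x,T_0,T_1\rangle$ for every integer $1\le x\le H$ and every ordered pair $T_0,T_1\in\T_{H-x}$. It is obtained by identifying the roots of $T_0$ and $T_1$ and attaching a path of $x$ edges above them. For $x=H$ this is just a path. All degrees are at most three. We write $|T|$ for the number of edges of $T$.

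\paragraph{Admissible weights.}
A map $\ell$ from the leaves of $T$ to $V$ is \emph{correct} if $\dec(\ell(u),\ell(v))=\dist(u,v)$ for all leaves $u,v$, equal or not. A tuple $(T_1,\dots,T_d)$ \emph{fits} in a set $W\subseteq V^d$ if the trees have correct maps such that the product of their images is contained in $W$. A weight function $\nu:\T_H\to[0,\infty)$ is \emph{admissible} if, for every $U\subseteq V$, the trees that fit in $U$ have total weight at most $|U|$. The weight of a tuple is the product of the weights of its entries.

\begin{lemma}\label{lem:product}
If $\nu$ is admissible and $W\subseteq V^d$, then the $d$-tuples that fit in $W$ have total weight at most $|W|$.
\end{lemma}
\begin{proof}
We use induction on $d$, the case $d=1$ being the definition. For $\bar v\in V^{d-1}$ let $W_{\bar v}=\{v:(v,\bar v)\in W\}$, and for a tree $T$ let $W(T)=\{\bar v:T\text{ fits in }W_{\bar v}\}$. If $(T_1,\dots,T_d)$ fits in $W$, then $(T_2,\dots,T_d)$ fits in $W(T_1)$. The total weight is therefore at most
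\[
\sum_T\nu(T)\,|W(T)|=\sum_{\bar v}\nu\{T:T\text{ fits in }W_{\bar v}\}\le\sum_{\bar v}|W_{\bar v}|=|W|.\qedhere
\]
\end{proof}

We now define a weight function $\nu_H$ on each $\T_H$. The single node has weight $1$. For $H\ge1$, first put
\[
\nu'_H(\langle x,T_0,T_1\rangle)=\nu_{H-x}(T_0)\,\nu_{H-x}(T_1).
\]
List $\T_H$ in order of nondecreasing size. If the trees before $T$ in this list have total $\nu'_H$-weight $b$, let $\nu_H(T)=\sqrt{b+\nu'_H(T)}-\sqrt b$.

\begin{lemma}\label{lem:adm}
Every $\nu_H$ is admissible.
\end{lemma}
\begin{proof}
This is clear for $H=0$. Let $H\ge1$ and $U\subseteq V$, and let $\mathcal E\subseteq\T_H$ consist of the trees that fit in $U$. If $\langle x,T_0,T_1\rangle\in\mathcal E$, then $(T_0,T_1)$ fits in the set of pairs in $U^2$ that decode to $2(H-x)$. These sets are disjoint for different $x$. By induction and Lemma~\ref{lem:product} we get $\nu'_H(\mathcal E)\le|U|^2$.

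By concavity of the square root, $\nu_H(T)$ can only grow if, in its definition, we let $b$ count only the earlier trees that belong to $\mathcal E$. After this change the sum over $\mathcal E$ telescopes. Hence $\nu_H(\mathcal E)\le\sqrt{\nu'_H(\mathcal E)}\le|U|$.
\end{proof}

For real $m$, let $f_H(m)=\nu_H\{T:|T|\le m\}$. By construction, for $H\ge1$,
\begin{equation}\label{eq:rec}
f_H(m)^2=\sum_{x=1}^H(\nu_{H-x}\otimes\nu_{H-x})\{(T_0,T_1):|T_0|+|T_1|\le m-x\}.
\end{equation}
In particular $f_1(m)=1$ for $m\ge1$, and $f_{H+1}(m+1)\ge f_H(m)$ for $H\ge1$.

\begin{theorem}\label{thm:mass}
If $L^{1/3}\le\log m\le L$, then $f_H(m)\ge f(m)\,2^{-\Ot(L^{3/4})}$ for some $H\ge1$.
\end{theorem}
\begin{proof}
Put $\rho_H(m)=(f_H(m)/f(m))^2$ and $\rho(m)=\max\{\rho_H(m):1\le H\le3\lambda m/\log m\}$. Fix $m_0$ with $k=\log m_0\in[L^{1/3},L]$. Let $K=\ceil{k^{1/4}}$, and let $\rho^*$ be the infimum of $\rho$ on $[m_02^{-K-1},m_02^{-K+1}]$. We claim that
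\begin{equation}\label{eq:claim}
\rho(m_0)\ge2^{-\Ot(1)}\rho^* .
\end{equation}
This implies the theorem. Indeed, after $O(L^{3/4})$ applications we reach sizes $m$ with $L^{1/3}/2\le\log m<L^{1/3}$, and there $\rho(m)\ge\rho_1(m)=f(m)^{-2}\ge2^{-O(L^{2/3})}$.

To prove~\eqref{eq:claim}, define for $0\le i\le K$
\[
\sigma_i=\frac{m_0}{2^ik},\qquad I_i=\bigl\{m:|\ln(2^im/m_0)|\le3i\sqrt{\lambda/k}\bigr\},\qquad c_i(H)=\inf_{m\in I_i}\rho_H(m),
\]
with $c_i(H)=0$ for $H<0$. For $m\in I_i$ and $j=\log m$ we have $j=k-O(K)$ and $m/j\approx\sigma_i$. Let $B_K=5\lambda\sigma_K$ and $B_i=B_{i+1}+\lambda\sigma_i$, and put $C_i=\sum_{1\le H\le B_i}c_i(H)$.

We first show that $C_i\gtrsim2C_{i+1}$ for $i<K$. Let $m\in I_i$ and $1\le x\le\min(H,\lambda\sigma_i)$. Then $X=xj/m\le2\lambda$. For $|s|\le\sqrt{\lambda j}$, the numbers $m_\pm=(m-x)(\frac12\pm s/j)$ lie in $I_{i+1}$ and sum to $m-x$. Lay out the trees of $\T_{H-x}$ along each of two axes, in order of size, as consecutive intervals whose lengths are their weights. Term $x$ of~\eqref{eq:rec} is then the area of a region that contains all the rectangles $[0,f_{H-x}(m_+)]\times[0,f_{H-x}(m_-)]$. By both parts of Lemma~\ref{lem:est}, this area is
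\[
\gtrsim c_{i+1}(H-x)\,\frac{f(m)^2}{\Gamma^2}\,e^{-X}\sqrt{\pi j/2}\;\approx\;c_{i+1}(H-x)\,f(m)^2\,\frac2{\sigma_i}\,e^{-x/\sigma_i}.
\]
Consequently
\[
c_i(H)\gtrsim\frac2{\sigma_i}\sum_{1\le x\le\lambda\sigma_i}e^{-x/\sigma_i}c_{i+1}(H-x).
\]
Summing over $H\le B_i$, and using $\sum_{1\le x\le\lambda\sigma_i}e^{-x/\sigma_i}\approx\sigma_i$, gives $C_i\gtrsim2C_{i+1}$. Since $K=O(k^{1/4})$, it follows that $C_0\ge2^{K-\Ot(1)}C_K$.

Next we bound $C_K$. Let $m\in I_K$ and $m'=m-5\lambda\sigma_K$. Then $\rho(m')\ge\rho^*$, so $\rho_{H'}(m')\ge\rho^*$ for some $1\le H'\le4\lambda\sigma_K$. For every integer $H\in[4\lambda\sigma_K,5\lambda\sigma_K]$ we have
\[
f_H(m)\ge f_{H'}(m-(H-H'))\ge f_{H'}(m').
\]
Also $f(m')\ge2^{-O(\lambda)}f(m)$ by~\eqref{eq:slope}. Hence $c_K(H)\ge2^{-O(\lambda)}\rho^*$ for all these $H$, and $C_K\ge\sigma_K2^{-O(\lambda)}\rho^*$.

Altogether $C_0\ge\sigma_02^{-\Ot(1)}\rho^*$. On the other hand $I_0=\{m_0\}$ and $B_0\le3\lambda\sigma_0$, so $C_0\le3\lambda\sigma_0\,\rho(m_0)$. This proves~\eqref{eq:claim}.
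\end{proof}

\section{Distances in general trees}

\subsection{Upper bound}

We apply Theorem~\ref{thm:rooted} to the subtrees that hang off a path through the middle of the tree. To shorten the depths of the nodes on this path, we shift all depths so that prescribed blocks of bits vanish. This device comes from the scheme for weighted paths in~\cite{AGHP}.

\begin{theorem}\label{thm:upper}
Trees with at most $n$ nodes have a distance labeling scheme of size $G(L)+L/4+\Ot(L^{3/4})$.
\end{theorem}
\begin{proof}
Add leaves until there are exactly $n$ nodes. As in~\cite{FGNW}, represent each internal node by a new leaf attached to it with an edge of length $0$, and split nodes of high degree using edges of length $0$. We obtain an unrooted tree with $n$ leaves and internal degrees three, in which all distances are less than $n$. It suffices to label its leaves.

\emph{Choosing the root.} Let $\kappa=2^{-3/2}$, so that $\frac13<\kappa<\frac12$. Call an edge \emph{central} if there are more than $\kappa n$ leaves on each side of it. An edge between two central edges is central, and three central edges cannot meet. So the central edges, if there are any, form a path. In this case we call the subtrees hanging off the path \emph{branches}, and we subdivide one edge of the path to create a root. Each branch has at most $\kappa n$ leaves. An \emph{inner} node of the path carries one branch. Each of its two \emph{ends} carries two branches, which together have more than $\kappa n$ leaves.

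If no edge is central, direct every edge towards the side with more than $\kappa n$ leaves, and take a sink. Its three subtrees have at most $\kappa n$ leaves each, and they are the branches. We put the root on the edge to the largest one. The sink then counts as the only end. It carries the other two branches, which together have more than $\kappa n$ and at most $2n/3$ leaves.

In both cases the root is placed at distance $0$ from one endpoint of the subdivided edge. For an integer $0\le\theta<2^{\ceil L}$ chosen below, let $D$ be the distance from the root plus $\theta$ on one side of the root, and the distance from the root minus $\theta$ on the other. Leaves on opposite sides have distance $D(u)+D(v)$, and leaves on the same side satisfy~\eqref{eq:dist}.

\emph{Basic labels.} A leaf $u$ stores its side, the number $D(u)$ in $L+O(1)$ bits, and its label from Theorem~\ref{thm:rooted} within its branch. Suppose that the branch has $\alpha n$ leaves, and call it \emph{tiny} if $\alpha\le1/64$. Compare the bits used so far with the bound in the theorem. By~\eqref{eq:slope}, a leaf in a tiny branch has at least $\frac94L$ bits to spare. In any other branch it has $\varepsilon(\alpha)L$ bits to spare, where
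\[
\varepsilon(\alpha)=-\tfrac34-\tfrac12\log\alpha\ge0 .
\]

Order the branches on each side from the root outwards, with tiny branches first at an end. Each leaf stores whether its branch is tiny, and how many branches that are not tiny precede it. This takes $O(1)$ bits. A leaf in a tiny branch also stores the position of the branch and the value of $D$ at the node that carries it, using $2L+O(1)$ bits.

For two leaves on the same side, the decoder can now tell whether they lie in the same branch, and if not, which branch is earlier. In the first case Theorem~\ref{thm:rooted} applies. In the second case the NCA is the node $w$ that carries the earlier branch, and we are done if that branch is tiny. Otherwise it suffices to recover $D(w)\bmod2^{\ceil L}$. If $w$ is an inner node, this residue will be stored in its branch. If $w$ is an end, the two leaves lie in its two branches, neither of which is tiny, and the residue will be divided between them.

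\emph{Choosing the shift.} The spare bits may not suffice for these residues. We give each inner node and each end $w$ a \emph{demand} $d_w\ge0$ such that at most $d_wL+O(1)$ bits are missing. For an inner node whose branch has $\alpha n$ leaves, take
\[
d_w=\max\{0,1-\varepsilon(\alpha)\}=\max\{0,\tfrac74+\tfrac12\log\alpha\}.
\]
For an end whose branches have $\alpha n$ and $\alpha'n$ leaves, take
\[
d_w=\tfrac52+\log\tfrac{\alpha+\alpha'}2\;\ge\;\tfrac52+\tfrac12\log(\alpha\alpha')=1-\varepsilon(\alpha)-\varepsilon(\alpha').
\]
This demand is positive because $\alpha+\alpha'>\kappa$.

We claim that $\sum_wd_w\le1$. If no edge is central, the sum is at most $\frac52-\log3<1$. Otherwise, let $b$ be the number of inner nodes with positive demand. List the values $\alpha$ of these nodes, together with two copies of $(\alpha+\alpha')/2$ for each end. These $b+4$ numbers sum to at most $1$, so by concavity of the logarithm,
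\[
\sum_wd_w\le5+\frac74b-\frac{b+4}2\log(b+4).
\]
The right-hand side is concave in $b$, equals $1$ at $b=0$, and is less than $0.95$ at $b=1$. The claim follows.

We can thus give each $w$ its own block of $\floor{d_wL}$ consecutive positions among the $\ceil L$ lowest bit positions. Choose the bits of $\theta$ block by block, starting from the least significant, so that $D(w)\bmod2^{\ceil L}$ is zero on the block of $w$. This is possible with either sign of $\theta$: as one block of $\theta$ runs through all its values, so does the same block of $D(w)\bmod 2^{\ceil L}$, and no lower bit of any depth changes.

Up to $O(1)$ bits, the remaining bits of each required residue fit in the spare bits of the one or two branches at $w$. The position of the block takes $O(\log L)$ further bits.
\end{proof}

\subsection{Lower bound}

The demands above sum to $1$ when there are four equal branches, and such trees give the matching lower bound. We count tuples of labels, in the spirit of the lower bound for caterpillars in~\cite{AGHP}.

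\begin{theorem}\label{thm:lower}
Every distance labeling scheme for trees with at most $n$ nodes and maximum degree three has size at least $G(L)+L/4-\Ot(L^{3/4})$.
\end{theorem}
\begin{proof}
Let $V$ be the set of labels that the scheme uses. Put $N=\floor{n/L}$ and $m=(n-1-5N)/4$, and let $H$ be given by Theorem~\ref{thm:mass}. Since $\log m=L-2-O(1/L)$, equation~\eqref{eq:slope} yields
\[
\log f_H(m)\ge G(L)-L-\Ot(L^{3/4}).
\]

Take $\bar x=(x_0,\dots,x_4)\in\{1,\dots,N\}^5$ and trees $T_1,\dots,T_4\in\T_H$ with at most $m$ edges each. Start from a path with $x_0$ edges. Join one of its endpoints to the roots of $T_1$ and $T_2$, and the other to the roots of $T_3$ and $T_4$, using a path with $x_i$ edges for $T_i$. The resulting tree has at most $n$ nodes and maximum degree three. The distance $d_{ab}$ between a leaf of $T_a$ and a leaf of $T_b$ is
\[
d_{12}=2H+x_1+x_2,\qquad d_{34}=2H+x_3+x_4,\qquad d_{ab}=2H+x_a+x_0+x_b\quad(a\le2<b).
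\]
These six numbers determine $\bar x$, because $d_{13}-d_{23}=x_1-x_2$ and $d_{13}-d_{14}=x_3-x_4$.

Let $W_{\bar x}\subseteq V^4$ consist of the quadruples whose six decoded distances are these numbers. The sets $W_{\bar x}$ are pairwise disjoint. The labeling of the tree above shows that $(T_1,\dots,T_4)$ fits in $W_{\bar x}$, for every choice of the four trees. By Lemmas~\ref{lem:product} and~\ref{lem:adm}, $|W_{\bar x}|\ge f_H(m)^4$. Hence $|V|^4\ge N^5f_H(m)^4$, and
\[
\log|V|\ge\tfrac54L+G(L)-L-\Ot(L^{3/4})=G(L)+L/4-\Ot(L^{3/4}).
\]
Some label has at least $\log|V|-1$ bits.
\end{proof}

Since $G(L)+L/4=\frac14L\log\frac{\pi e\,n}{2L}$, Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorem~\ref{thm:main}.

\end{document}
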